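\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{{\cal E}}
\newcommand{\dd}{{\rm d}}
\newcommand{\thm}[1]{\medskip\noindent{\it Theorem #1.}\ }
\newcommand{\prf}{\smallskip\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\begin{flushleft}
{\LARGE\bf Exact one-loop mass of the kink-bell doublet\\[3pt]
in biscalar field theory}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the quantum correction to the mass of the topological kink-bell
doublet in the two-dimensional biscalar $\varphi^4$ theory.
We show that the coupled fluctuation equations are exactly solvable when the
quadratic part of the potential is $O(2)$ invariant, and that no other stable
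doublet is reflectionless.
For this one-parameter family we find the complete spectrum, which has a level
embedded in the continuum, and express the one-loop mass in elementary
functions.
For every other stable doublet we obtain a convergent expansion of the one-loop
mass, together with elementary upper and lower bounds.
\end{abstract}

\noindent
PACS number(s): 11.10.Lm, 11.15.Kc, 11.27.+d

\section{Introduction}\label{s-i}

The one-loop mass of the kink of the two-dimensional $\varphi^4$ model has been
known in closed form since Ref.~\cite{dhn}.
That calculation succeeds because the fluctuations obey a reflectionless
Schr\"odinger equation \cite{ccg} (see \cite{evs} for a modern account).
A basic soliton involving two scalar fields is the kink-bell doublet
\cite{raj}.
It exists in a two-parameter family of quartic theories which contains the MSTB
\cite{mstb} and BNRT \cite{bnrt,sv} models, recently surveyed in \cite{rev}.
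Its fluctuations obey two coupled equations with different thresholds, and this
has been the obstacle to its quantization.

Zloshchastiev \cite{zlo} reduced the doublet to a point particle with curvature
and found $M=\mu\pm\frac{\sqrt3}{2}\hbar m$, where $\mu$ is the classical mass
and $m$ is the inverse width.
This reduction leaves out the meson continuum.
The full one-loop sum was later estimated by truncated heat-kernel expansions in
the MSTB and BNRT models \cite{hk1,hk2}, and computed numerically from the Jost
determinant in the BNRT model \cite{wqg}.
As far as we know, closed formulas in two-field quartic theories have been
obtained only where the fluctuation equations decouple, as they do for kinks
with one vanishing component \cite{hk1}.

Our purpose is to treat the coupled problem analytically.
We find a curve in the plane of couplings, reaching every meson mass ratio
allowed by stability, on which the problem is solved by a matrix Darboux
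transformation.
On this curve the mass is given by the elementary formula (\ref{mass}).
The solution also controls the rest of the stability domain, where it yields a
convergent series and two-sided bounds.
In the MSTB model these bounds merge at small anisotropy.

Sec.~\ref{s-d} describes the doublet and the range of couplings in which it is
stable.
In Sec.~\ref{s-a} we solve the fluctuation problem on the curve, prove that the
reflectionless case is unique, and factorize the determinant for general
couplings.
In Sec.~\ref{s-m} we derive the mass and compare it with earlier results.

\section{Classical doublet}\label{s-d}

We take the Lagrangian $\frac12\sum_a(\partial\varphi_a)^2-U$ in the
parametrization of Ref.~\cite{zlo},
\begin{equation}\label{U}
U=\frac14(\varphi_1^2-1)^2+\frac{m^2}{2}\varphi_2^2+\frac{\lambda}{4}\varphi_2^4
+\frac{1-2m^2}{2\eta^2}\,\varphi_2^2(\varphi_1^2-1),
\end{equation}
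with $m,\eta>0$ and $\lambda\eta^4=1-2m^2(\eta^2+1)$.
The overall coupling is absorbed in the loop-counting parameter $\hbar$.
The mesons over the vacua $(\pm1,0)$ have the threshold frequencies $\sqrt2$
and $m$.
The static doublet and its mass are
\begin{equation}\label{sol}
\vec\varphi=(t,\ \eta s),\qquad \mu=\tfrac23\,m(\eta^2+2),
\end{equation}
where, throughout the paper, $u=mx$, $t=\tanh u$ and $s=\sech u$.
We shall use the constants
\begin{equation}\label{par}
\nu=\frac{\sqrt2}{m},\quad \sigma=\frac{\nu^2}{2},\quad g=\nu^2-4,\quad
c=\nu(\nu-1),\quad \epsilon=\frac{g}{\eta^2}-\nu^2-2 .
\end{equation}

A fluctuation of frequency $\omega$ satisfies $H\psi=(\omega/m)^2\psi$, where
$H=-\partial^2+V$, $\partial=\dd/\dd u$, and
\begin{equation}\label{V}
V=\begin{pmatrix}\nu^2-(\nu^2+2)s^2 & g\,ts/\eta\\
g\,ts/\eta & 1+(g+\epsilon)s^2\end{pmatrix}.
\end{equation}
Equivalently,
\begin{equation}\label{Hw}
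H=\diag(h+4,\ h+1)+g\,ww^T,\qquad h=-\partial^2-6s^2,\qquad w=(t,\ s/\eta)^T .
\end{equation}

The one-loop mass is real only if $H\ge0$, so we first determine when this
holds.
The factorization known from the BNRT model \cite{bnrt} extends to all
couplings in the form
\[
H=(\partial+W_0)(-\partial+W_0)+\bigl[\nu^2-(\eta^2+2)^2\bigr]ww^T,\qquad
W_0=-\begin{pmatrix}(\eta^2+2)t&\eta s\\ \eta s&t\end{pmatrix},
\]
as one checks by computing $W_0^2+W_0'$.
Thus $H\ge0$ if $\nu\ge\eta^2+2$.
Conversely, $W_0(+\infty)$ is negative and $W_0(-\infty)$ is positive, so every
solution of $\psi'=W_0\psi$ decays exponentially at both ends.
Choosing one with $w^T\psi\ne0$ at $u=0$ gives $\langle\psi,H\psi\rangle<0$
whenever $\nu<\eta^2+2$.
The condition of linear stability is therefore
\begin{equation}\label{stab}
\eta^2\le\nu-2,\qquad\text{that is,}\qquad \nu>2,\quad \epsilon\ge-c .
\end{equation}
We assume it from now on.
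Since $V(\infty)$ has distinct eigenvalues and $V_{12}\not\equiv0$, no constant
change of fields decouples (\ref{V}).

Three curves in the domain (\ref{stab}) are of special interest.
The boundary $\epsilon=-c$ is the BNRT model, where the doublet belongs to a
degenerate family of solutions \cite{sv}.
The curve $\epsilon=-2$ is the MSTB model, where the quartic part of $U$ is
$O(2)$ invariant.
Finally, the quadratic part of $U$ equals
$-\frac12(\varphi_1^2+\varphi_2^2)-\frac14m^2\epsilon\,\varphi_2^2$.
It is $O(2)$ invariant on the curve
\begin{equation}\label{iso}
\epsilon=0:\qquad
\eta^2=\eta_*^2\equiv\frac{\sigma-2}{\sigma+1}=\frac{1-2m^2}{1+m^2},
\qquad 0<m^2<\frac12 ,
\end{equation}
and this is the one that turns out to be solvable.

\section{One-loop effective action}\label{s-a}

Let $H_v=-\partial^2+\diag(\nu^2,1)$ be the vacuum operator.
For a Euclidean frequency $m\kappa>0$ put
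\[
G=(H+\kappa^2)^{-1},\quad G_v=(H_v+\kappa^2)^{-1},\quad
p=\sqrt{\nu^2+\kappa^2},\quad q=\sqrt{1+\kappa^2},
\]
and let $D_\epsilon(\kappa)=\det[1+G_v(H-H_v)]$ be the Fredholm determinant.
Gaussian integration over the fluctuations gives the effective action per unit
time, which is the mass:
\begin{equation}\label{def}
M=\mu+\hbar m\,\E+O(\hbar^2),\qquad
\E=\int_0^\infty\frac{\dd\kappa}{2\pi}
\left[\ln D_\epsilon+\frac{\nu^2+2}{p}-\frac{g+\epsilon}{q}\right].
\end{equation}
The last two terms equal $-\Tr G_v(H-H_v)$ and come from normal ordering with
respect to the vacuum.
This is the standard no-tadpole prescription \cite{dhn,hk1}, and (\ref{def}) is
eq.~(29) of Ref.~\cite{wqg}.
As $H-H_v$ decays exponentially, $G_v(H-H_v)$ is of trace class, and the usual
rules apply \cite{sim}:
\begin{equation}\label{rules}
D_\epsilon(\infty)=1,\qquad
\frac{\partial\ln D_\epsilon}{\partial\kappa^2}=\Tr(G-G_v),\qquad
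\frac{\partial\ln D_\epsilon}{\partial\epsilon}
=\Tr\Bigl(G\,\frac{\partial H}{\partial\epsilon}\Bigr).
\end{equation}
Here and below $\epsilon$ is varied at fixed $\nu$.

We begin with the curve (\ref{iso}).
The idea that a first-order matrix transformation can connect coupled channels
with uncoupled ones comes from supersymmetric quantum mechanics
\cite{acin,ssb}, and related superpotentials built from $\tanh$ and $\sech$
appear in \cite{nk}.
The new point is that the Hessian of the doublet admits such a transformation.

\thm{1}
At $\epsilon=0$ the operator $H$ is reflectionless and unitarily equivalent to
\[
\widetilde H=\diag(-\partial^2+\nu^2-2s^2,\ -\partial^2+1-2s^2).
\]
Its continuous spectrum is $[1,\infty)$.
Its only eigenvalues are $0$ and the embedded eigenvalue $\nu^2-1$, whose
eigenfunction is $s\,(t,\eta_*s)^T$.
The determinant is
\begin{equation}\label{D0}
D_0=\frac{(p-1)(q-1)}{(p+1)(q+1)}\left(\frac{q+\sigma-1}{p+\sigma}\right)^2 .
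\end{equation}

\prf
Put $r=\sqrt{\sigma(\sigma-2)}$,
$\gamma=(\sigma+1)\eta_*=(\sigma-2)/\eta_*$, and
\[
L=\partial+W,\qquad
W=\begin{pmatrix}-\sigma t&-\gamma s\\-\gamma s&(\sigma-1)t\end{pmatrix}.
\]
Using $t'=s^2$, $s'=-ts$ and $\gamma^2=\sigma^2-\sigma-2$, we find
\[
W^2\pm W'=\begin{pmatrix}
\sigma^2-(\sigma+2\pm\sigma)s^2&(1\pm1)\gamma ts\\
(1\pm1)\gamma ts&(\sigma-1)^2+[\sigma-3\pm(\sigma-1)]s^2\end{pmatrix}.
\]
Since $g/\eta_*=2\gamma$, this means that
\begin{equation}\label{susy}
LL^\dagger=H+r^2,\qquad L^\dagger L=\widetilde H+r^2 .
\end{equation}
Both $H$ and $\widetilde H$ are nonnegative and $r>0$.
Hence $L(L^\dagger L)^{-1/2}$ is unitary and carries $\widetilde H$ into $H$.
The operator $-\partial^2-2s^2$ has the continuum $[0,\infty)$ and the single
eigenfunction $s$, with eigenvalue $-1$.
This gives the spectrum.

To treat both channels at once, let $e_1,e_2$ be the standard basis and
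\[
(p_1,p_2)=(p,q),\quad(\sigma_1,\sigma_2)=(\sigma,1-\sigma),\quad
v_1=(t,\eta_*s)^T,\quad v_2=(-s/\eta_*,t)^T .
\]
For $j=1,2$ one has $p_j^2-\sigma_j^2=\kappa^2-r^2\equiv Z$ and
\[
We_j=te_j-(1+\sigma_j)v_j,\qquad e_j^Tv_j=t,\qquad
(1+\sigma_j)\,v_j^Tv_j=1+\sigma_j-3s^2 .
\]
In particular, the eigenfunctions of $H$ are $L(se_j)=-(1+\sigma_j)sv_j$.
The equation $(\widetilde H+\kappa^2)f=0$ is solved by
$f_j^\pm=(t\pm p_j)e^{\mp p_ju}e_j$, so $(H+\kappa^2)\psi=0$ is solved by
\begin{equation}\label{jost}
\psi_j^\pm=-Lf_j^\pm
=e^{\mp p_ju}\left[(p_j^2-1)e_j+(1+\sigma_j)(t\pm p_j)v_j\right].
\end{equation}
At imaginary $p_j$ these are the scattering states, and they contain no
reflected wave.

For the Wronskian $\{\psi,\chi\}=\psi^T\chi'-\psi'^T\chi
=(L^\dagger\psi)^T\chi-\psi^TL^\dagger\chi$, the relation $L^\dagger Lf=-Zf$
gives $\{Lf,L\tilde f\}=-Z\{f,\tilde f\}$.
Thus solutions with different $j$ have zero Wronskian, and
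$\{\psi_j^+,\psi_j^-\}=2p_j(p_j^2-1)Z$.
For $Z\ne0$ the Green function is therefore
\begin{equation}\label{green}
G(u,u')=\sum_{j=1}^2\frac{\psi_j^\pm(u)\,\psi_j^\mp(u')^T}{2p_j(p_j^2-1)Z},
\qquad \pm(u-u')\ge0 .
\end{equation}
From (\ref{jost}),
\[
\psi_j^{+T}\psi_j^-=(p_j^2-1)Z+(1+\sigma_j)\left[(p_j^2-\sigma_j-2)s^2+3s^4\right].
\]
The constant term reproduces $G_v$.
With $\int s^2\dd u=2$ and $\int s^4\dd u=4/3$, the remainder gives
\[
\Tr(G-G_v)=\sum_j\frac{(1+\sigma_j)(p_j^2-\sigma_j)}{p_j(p_j^2-1)Z}
=\sum_j\frac1{p_j}\left[\frac1{p_j^2-1}+\frac{\sigma_j}{p_j^2-\sigma_j^2}\right].
\]
Integrating from $\kappa=\infty$ by (\ref{rules}), we obtain for $\kappa>r$
\begin{equation}\label{D0p}
D_0=\prod_{j=1}^2\frac{(p_j-1)(p_j-\sigma_j)}{(p_j+1)(p_j+\sigma_j)} .
\end{equation}
This equals (\ref{D0}) because $p^2-\sigma^2=q^2-(\sigma-1)^2$.
The formula extends to all $\kappa>0$ by analyticity.
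\eop

One may ask whether there are further curves of this kind.
We exclude them by studying the monodromy at a complex pole of $V$, an idea
taken from Refs.~\cite{dg,gv}.

\thm{2}
If $H$ is reflectionless at all energies above both thresholds, then
$\epsilon=0$.

\prf
Consider $H\psi=E\psi$ with $E>\nu^2$, and put $k_1=\sqrt{E-\nu^2}$,
$k_2=\sqrt{E-1}$.
We have $V(u+i\pi)=\Sigma V(u)\Sigma$ with $\Sigma=\diag(1,-1)$.
Hence $\psi(u)\mapsto\Sigma\psi(u+i\pi)$ defines two maps $\Theta_\pm$ of the
solution space, according as the continuation passes to the right or to the left
of the pole $u=i\pi/2$.
The monodromy about this pole is $\Theta_-^{-1}\Theta_+$.
On the two solutions that behave as $k_j^{-1/2}e^{ik_ju}e_j$ at $\pm\infty$,
the map $\Theta_\pm$ acts as $\Lambda=\diag(e^{-\pi k_1},-e^{-\pi k_2})$.

In the absence of reflection these two pairs span the same plane, and by flux
conservation they are related by a unitary matrix $T$.
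On this plane the monodromy is $\Lambda^{-1}T^{-1}\Lambda T$.
It has determinant $1$ and trace
\[
2-2|T_{12}|^2\left[1+\cosh\pi(k_1-k_2)\right].
\]
The same holds on the complementary plane of left-moving waves.

Near the pole, with $z=u-i\pi/2$, we have $s^2=-1/\sinh^2z$ and
$w=(\cosh z,-i/\eta)^T/\sinh z$.
Let ${\bf a}=(1,-i\eta)^T$ and ${\bf b}=(1,-i/\eta)^T$, so that
${\bf b}^T{\bf a}=0$.
Then (\ref{Hw}) gives $V=Cz^{-2}+C_0+O(z^2)$ with $C=6+g\,{\bf bb}^T$ and
\begin{equation}\label{pole}
C{\bf a}=6{\bf a},\qquad C{\bf b}=-\epsilon{\bf b},\qquad
{\bf b}^TC_0{\bf a}=3+\frac g2\,(1-\eta^{-2})=-\frac\epsilon2 .
\end{equation}
Thus $3$ is a Frobenius exponent, and the largest integer exponent yields a
single-valued solution.
The monodromy has the eigenvalue $1$, so the trace above equals $2$ and
$T_{12}=0$.
Then $T$ is diagonal and the monodromy is the identity.
By analyticity this is true for all complex $E$.

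Now set $z=\delta\zeta$ and $E=-\delta^{-2}$.
Near $|\zeta|=1$ the equation becomes
\[
\psi_{\zeta\zeta}=\left[1+C\zeta^{-2}+\delta^2C_0+O(\delta^4)\right]\psi .
\]
Its solutions are single-valued for small $\delta$, and by continuity also at
$\delta=0$.
For solutions along ${\bf b}$ this forces $-\epsilon=l(l+1)$ with an integer
$l\ge0$.
At $\delta=0$ we then have the Riccati--Bessel solutions
\[
\psi_0=e^{-\zeta}\Bigl(1+\frac3\zeta+\frac3{\zeta^2}\Bigr){\bf a},\qquad
\chi=e^{\zeta}\Bigl(1+\frac{\epsilon}{2\zeta}+\dots\Bigr){\bf b},
\]
where the second series in $1/\zeta$ also terminates.
Extend the first to a solution $\psi_0+\delta^2\psi_1+\dots$ by fixing its
Cauchy data at $\zeta=1$.
Since $\{\chi,\psi_1\}'=\chi^TC_0\psi_0$ and $\psi_1$ is single-valued, the
residue of $\chi^TC_0\psi_0$ vanishes.
By (\ref{pole}) this means $\epsilon(\epsilon+6)=0$.

If $\epsilon=-6$, then $\eta=1$ and $N=C-6$ satisfies $N\ne0$, $N^2=0$.
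The limit $\delta\to0$ at fixed $E$ gives
$\zeta^2\psi_{\zeta\zeta}=C\psi$, which must also have trivial monodromy.
But it has the matrix solution $\zeta^3(1+\frac15N\ln\zeta)$.
Hence $\epsilon=0$.
\eop

Although the other doublets reflect, their determinants are tied to $D_0$.
The reason is that, once the heavy channel is eliminated by Feshbach's method,
the remaining operator is linear in $\epsilon$.
An argument of Birman--Schwinger type then applies.

\thm{3}
For all $\epsilon\ge-c$ and $\kappa>0$,
\begin{equation}\label{prod}
D_\epsilon=D_0\prod_{n=0}^\infty(1+\epsilon\theta_n),
\end{equation}
where the numbers $\theta_n(\kappa)\ge0$ do not depend on $\epsilon$ and satisfy
\begin{equation}\label{theta}
\theta_0\le\frac1{c+\kappa^2},\qquad
\theta_n\le\frac1{\nu^2+(\kappa+n)^2}\quad(n\ge1).
\end{equation}
Moreover, $\sum_n\theta_n^k=\Tr{\cal K}^k$ for $k\ge1$, with the kernel
\begin{align}\label{kern}
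{\cal K}(u,u')={}&\frac{(\sigma-2)\,e^{-p|u-u'|}}{2p(p^2-1)Z}\,
s\left[(p^2+\sigma)t\pm(\sigma+1)p\right]\bar s\,(\bar t\mp p)\nonumber\\
&+\frac{e^{-q|u-u'|}}{2qZ}\,s^2\left[\kappa^2-(\sigma-2)\,\bar t\,(\bar t\mp q)\right].
\end{align}
Here $\bar t,\bar s$ are taken at $u'$, the upper signs refer to $u>u'$, and the
singularity at $Z=\kappa^2-r^2=0$ is removable.

\prf
The operators $Q=(H_{11}+\kappa^2)^{-1}$ and $B=s^2-g\,ts\,Q\,ts$ are
independent of $\epsilon$.
Since $H_{11}=h+4+gt^2$, completing the square gives
\[
\langle f,Bf\rangle=\min_{f_1}\left\{g^{-1}\langle f_1,(h+4+\kappa^2)f_1\rangle
+\|tf_1+sf\|^2\right\}.
\]
As $h+4\ge0$ and $g>0$, it follows that $0\le B\le s^2\le1$.
The Schur complement of the first block of $H+\kappa^2$ is
\[
A_\epsilon=H_{22}+\kappa^2-V_{21}QV_{12}=h+q^2+(\nu^2+2+\epsilon)B,
\]
and $G_{22}=A_\epsilon^{-1}$, $G_{12}=-(g/\eta)\,Q\,ts\,A_\epsilon^{-1}$.
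Consequently
\begin{equation}\label{BA}
BA_\epsilon^{-1}=s^2G_{22}+\eta\,ts\,G_{12}.
\end{equation}
We have $\partial V_{22}/\partial\epsilon=s^2$ and
$\partial V_{12}/\partial\epsilon=\eta ts/2$, so (\ref{rules}) gives
\[
\frac{\partial\ln D_\epsilon}{\partial\epsilon}=\Tr BA_\epsilon^{-1}
=\Tr K(1+\epsilon K)^{-1},\qquad K=A_0^{-1/2}BA_0^{-1/2}\ge0 .
\]
The inverses exist because $H\ge0$ implies $A_\epsilon\ge\kappa^2$, and $K$ is
of trace class because $B\le s^2$.
Integration over $\epsilon$ proves (\ref{prod}), with
$\theta_0\ge\theta_1\ge\dots$ the eigenvalues of $K$.
Inserting (\ref{jost}) and (\ref{green}) into (\ref{BA}) shows that
(\ref{kern}) is the kernel of $BA_0^{-1}$, whose powers have the same traces as
those of $K$.

By the min-max principle, $\theta_n$ does not exceed the supremum of
$\langle f,Bf\rangle/\langle f,A_0f\rangle$ over any subspace of codimension $n$.
For $n=0$ we use stability at the BNRT boundary:
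\[
A_0=A_{-c}+cB\ge\kappa^2+cB\ge(\kappa^2+c)B .
\]
For $n\ge1$ we use the P\"oschl--Teller problem
$(-\partial^2+q^2)f=\ell s^2f$, whose eigenvalues are
$\ell_n=(q+n)(q+n+1)$, $n=0,1,\dots$.
Let $f$ be orthogonal, with the weight $s^2$, to its first $n$ eigenfunctions.
Since $\ell_n>6$,
\[
\langle f,(h+q^2)f\rangle\ge(\ell_n-6)\langle f,s^2f\rangle
\ge(\ell_n-6)\langle f,Bf\rangle ,
\]
and so $\theta_n\le1/(\nu^2+\ell_n-4)$.
It remains to note that
\[
\ell_n-4-(\kappa+n)^2=2n(q-\kappa)+q+n-3\ge3q-2\kappa-2\ge\sqrt5-2>0 ,
\]
where the second inequality is that of Cauchy and Schwarz.
\eop

\section{Quantum mass}\label{s-m}

Only one type of integral is needed to complete the calculation.
With $P=\sqrt{a^2+\kappa^2}$ and $\xi=\kappa/P$,
\[
J(a,b)\equiv\int_0^\infty\frac{b\,\dd\kappa}{P(P^2-b^2)}
=\int_0^1\frac{b\,\dd\xi}{a^2-b^2+b^2\xi^2}
=\begin{cases}\dfrac{\arcsin(b/a)}{\sqrt{a^2-b^2}},&0<b<a,\\[10pt]
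-\dfrac{\arcosh(b/a)}{\sqrt{b^2-a^2}},&b>a,\end{cases}
\]
where the principal value is meant for $b>a$.
Integration by parts followed by the same substitution gives
\begin{equation}\label{F}
F(a,b)\equiv\int_0^\infty\frac{\dd\kappa}{2\pi}
\left[\ln\left|\frac{P-b}{P+b}\right|+\frac{2b}{P}\right]
=-\frac1\pi\left[b-(a^2-b^2)J(a,b)\right],
\end{equation}
and $F(a,a)=-a/\pi$.
For $b\le a$ this is the bound-state contribution of Ref.~\cite{ccg}.
Define $y>0$ by $\nu=2\cosh y$.
Then $\sigma/\nu=\cosh y$, $\sigma-1=\cosh2y$ and $r=\sinh2y$, so that
\begin{equation}\label{Jv}
J(\nu,\sigma)=-\frac yr,\qquad J(1,\sigma-1)=-\frac{2y}{r}.
\end{equation}

\thm{4}
Throughout the stability domain (\ref{stab}),
\begin{equation}\label{main}
\E=\E_0+\epsilon\,\E_1-R,
\end{equation}
where
\begin{align}
\E_0&=-\frac1\pi\left[3-\sqrt{\nu^2-1}\,\arcsin\frac1\nu+y\sinh2y\right],\label{E0}\\
\E_1&=\frac{\sigma-2}{6\pi(\sigma-1)}
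\left[\frac{2\arcsin(1/\nu)}{\sqrt{\nu^2-1}}-\frac{(3\sigma-1)\,y}{\sinh2y}\right].\label{E1}
\end{align}
The remainder $R$ is convex in $\epsilon$, vanishes at $\epsilon=0$, and obeys
\begin{equation}\label{bound}
0\le R\le\frac{(\sqrt{c+\epsilon}-\sqrt c\,)^2}{4\sqrt c}
+\frac1{4\pi}\left[(\nu^2+\epsilon)\ln\Bigl(1+\frac{\epsilon}{\nu^2}\Bigr)-\epsilon\right].
\end{equation}
For $|\epsilon|\le c$, a range that includes the MSTB and BNRT models, it is the
sum of the absolutely convergent series
\begin{equation}\label{ser}
R=\sum_{k=2}^\infty\frac{(-\epsilon)^k}{k}
\int_0^\infty\frac{\dd\kappa}{2\pi}\,\Tr{\cal K}^k .
\end{equation}
When re-expanded in powers of
$\varrho=(\sqrt{c+\epsilon}-\sqrt c)/(\sqrt{c+\epsilon}+\sqrt c)$, the series
converges to $R$ for every $\epsilon>-c$.

\prf
At $\epsilon=0$ the counterterm in (\ref{def}) equals
$\sum_j2(1+\sigma_j)/p_j$.
Hence (\ref{D0p}) gives
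\[
\E_0=F(\nu,1)+F(\nu,\sigma)+F(1,1)-F(1,\sigma-1),
\]
which is (\ref{E0}) by (\ref{F}) and (\ref{Jv}).
Substituting (\ref{prod}) into (\ref{def}), we obtain (\ref{main}) with
\begin{equation}\label{R}
\E_1=\int_0^\infty\frac{\dd\kappa}{2\pi}\Bigl(\Tr{\cal K}-\frac1q\Bigr),\qquad
R=\int_0^\infty\frac{\dd\kappa}{2\pi}\sum_n\Phi(\epsilon\theta_n),
\end{equation}
where $\Phi(z)=z-\ln(1+z)$.
The integral of (\ref{kern}) over the diagonal is
\begin{align*}
\Tr{\cal K}&=\frac{3\kappa^2-\sigma+2}{3qZ}
-\frac{(\sigma-2)\left[(3\sigma+2)p^2-\sigma\right]}{3p(p^2-1)Z}\\
&=\frac1q+\frac{\sigma-2}{3(\sigma-1)}
\left[\frac{2}{p(p^2-1)}+(3\sigma-1)\Bigl(\frac{\sigma-1}{qZ}-\frac{\sigma}{pZ}\Bigr)\right].
\end{align*}
The last square bracket integrates to
$2J(\nu,1)+(3\sigma-1)[J(1,\sigma-1)-J(\nu,\sigma)]$, which proves (\ref{E1}).

The function $\Phi$ is nonnegative and convex, and therefore so is $R$.
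For either sign of $\epsilon$, $\Phi(\epsilon\theta)$ increases with
$\theta\ge0$, so we may insert the bounds (\ref{theta}).
For any $f\ge0$,
\[
\sum_{n\ge1}\int_0^\infty f(\kappa+n)\,\dd\kappa
=\int_0^\infty\lfloor\kappa\rfloor f(\kappa)\,\dd\kappa
\le\int_0^\infty\kappa f(\kappa)\,\dd\kappa .
\]
It follows that
\[
R\le\int_0^\infty\frac{\dd\kappa}{2\pi}
\left[\Phi\Bigl(\frac{\epsilon}{c+\kappa^2}\Bigr)
+\kappa\,\Phi\Bigl(\frac{\epsilon}{\nu^2+\kappa^2}\Bigr)\right].
\]
The right side vanishes at $\epsilon=0$, and its derivative with respect to
$\epsilon$ is
\[
\frac14\left[c^{-1/2}-(c+\epsilon)^{-1/2}\right]
+\frac1{4\pi}\ln\Bigl(1+\frac{\epsilon}{\nu^2}\Bigr).
\]
This gives (\ref{bound}), the endpoint $\epsilon=-c$ being included by monotone
convergence.

Since $c\theta_n<1$, we may expand $\Phi$ in (\ref{R}) when $|\epsilon|\le c$.
At $\epsilon=-c$ all terms are nonnegative and their total is finite by
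(\ref{bound}).
This proves (\ref{ser}) and its absolute convergence.
Finally, on compact subsets of the $\epsilon$-plane cut along $(-\infty,-c]$ we
have $|\Phi(\epsilon\theta)|\le{\rm const}\cdot\theta^2$ uniformly for
$0\le\theta\le1/c$.
The $k=2$ integral in (\ref{ser}) is finite, so $R$ is holomorphic in the cut
plane.
The variable $\varrho$ maps this plane conformally onto the unit disc, which
proves the last assertion.
\eop

In the original parameters, the mass of the doublet on the curve (\ref{iso}) is
thus
\begin{equation}\label{mass}
\boxed{\,M=\frac{2m}{1+m^2}-\frac{\hbar}{\pi}
\left[3m-\sqrt{2-m^2}\,\arcsin\frac{m}{\sqrt2}
+\frac{\sqrt{1-2m^2}}{m}\,\arcosh\frac{1}{\sqrt2\,m}\right]+O(\hbar^2).}
\end{equation}
As $m^2\to1/2$ the bell disappears and $\E_0\to\sqrt3/6-3/\pi$, which is the
value for the single kink \cite{dhn}.

Away from this curve we have no closed form for $R$, but (\ref{bound}) is often
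sufficient.
In the MSTB model it fixes $\E=\E_0-2\E_1$ with an error of at most
$1/(2\pi\nu^2)+O(\nu^{-3})$, while $|\E|$ grows like $\nu^2\ln\nu$.
In particular, at small anisotropy,
\begin{equation}\label{mstb}
\E_{\rm MSTB}=-\frac1\pi\left[\Bigl(\frac{\nu^2}{2}-2\Bigr)\ln\nu+\frac32\right]
+O\Bigl(\frac{\ln\nu}{\nu^2}\Bigr),\qquad\nu\to\infty .
\end{equation}
Already at $\nu=4$, where $\E_0\approx-3.5477$ and $\E_1\approx-0.1929$, the
bounds give $-3.179<\E_{\rm MSTB}<-3.161$.
On the BNRT boundary they are much wider.
At $\nu=4$ they give $-2.62<\E<-1.23$, which is consistent with the numerical
value $\E=-2.02$ implied by Table~I of Ref.~\cite{wqg} (energy $-1.011$ for a
light meson of mass $0.5$).

We end by comparing with the zero-brane value $\E=\pm\sqrt3/2$ of
Ref.~\cite{zlo}.
Its modulus coincides with the zero-point energy of the shape mode of a single
kink, of frequency $\sqrt3\,m$.
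By Theorem~1 the doublet (\ref{iso}) has no such mode.
Its only internal frequency is $\sqrt{2-m^2}$, which tends to $\sqrt3\,m$ only
as the bell disappears.
With the continuum included, the correction (\ref{E0}) depends on the ratio of
the meson masses and behaves as $-(\nu^2/2\pi)\ln\nu$ when that ratio is large.
Moreover, the limit $\eta\to\infty$ at fixed $m$ taken in \cite{zlo} lies
outside the stability domain (\ref{stab}).
For stable doublets the zero-brane value should therefore be replaced by
eqs.~(\ref{main})--(\ref{ser}).

\end{document}
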